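\documentclass[12pt]{amsart}
\usepackage{amssymb,times,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\FF}{\mathcal{F}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Alt}{\operatorname{Alt}}
\newcommand{\tM}{\widetilde{M}}

\begin{document}

\title{The topology of four-dimensional symplectic pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a closed four-manifold with a symplectic pair is aspherical unless one of
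its two foliations is a fibration by spheres. All leaves are $\pi_1$-injective, and in the
universal covering two leaves of different foliations meet at most once. An explicit pair
on $T^4$ shows that they need not meet. We also prove sharp Milnor--Wood inequalities, and
give applications to torus bundles and to Luttinger surgery.
\end{abstract}

\maketitle

\section{Introduction}

Two closed $2$-forms $\omega_1,\omega_2$ on a four-manifold $M$ form a symplectic pair if
$\omega_1^2=\omega_2^2=0$ and $\omega_1\wedge\omega_2$ vanishes nowhere. Their kernels
define complementary foliations, and $\omega_1\pm\omega_2$ are symplectic forms inducing
opposite orientations. Bande and Kotschick~\cite{BK} constructed such pairs on many closed
manifolds, using flat bundles (see also~\cite{KM}), Gompf sums and Thurston geometries.
In particular, they found pairs with integral cohomology classes on all oriented
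$T^2$-bundles over $T^2$. Their non-existence theorem concerns only pairs invariant under
a transitive group of isometries. Later Bande and Ghiggini~\cite{BG} proved that $M$ is
always minimal, and that it is a flat sphere bundle if it contains an embedded symplectic
sphere of non-negative self-intersection. These results leave open, for instance, whether
any simply connected closed manifold other than $S^2\times S^2$ has a symplectic pair.

In this paper we prove a structure theorem for arbitrary symplectic pairs on closed
four-manifolds. It says that \emph{either one of the foliations is a fibration by spheres,
or $M$ is aspherical}. Moreover, \emph{every leaf is $\pi_1$-injective, and in the universal
covering a leaf of one foliation meets a leaf of the other at most once}. This is an
analogue of Novikov's theorem for taut foliations of three-manifolds. One would like to
replace ``at most once'' by ``exactly once'', which would split the universal covering as
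a product of leaves. We show that this is false, already on $T^4$.

The proofs use minimal surfaces in place of holomorphic curves. They go back to an idea of
Eells and Wood~\cite{EW}, who counted the zeros of $\partial u$ and $\bar\partial u$ for a
harmonic map $u$ between surfaces. Related counts of complex points of minimal surfaces
are due to Webster~\cite{We} in the K\"ahler case, and to Chen and Tian~\cite{CT} in the
symplectic case. Our observation is that for a symplectic pair the count can be made for
each foliation separately, although the metric is not locally a product.

Section~\ref{s:metric} contains the estimate behind this. In Section~\ref{s:structure} we
prove the structure theorem and give the example on $T^4$. In Section~\ref{s:MW} we bound
the Euler classes of the foliations, and deduce that the simplicial volume of an aspherical
manifold with a symplectic pair is at least six times its Euler characteristic. In
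Section~\ref{s:applic} we prove a converse to the theorem of~\cite{BK} on torus bundles,
and extend that theorem to bases of any genus. We also show that a large class of Luttinger
surgeries preserves asphericity. This recovers a recent result of Baykur~\cite{Bay} in the
symplectic case, and answers the question left open in~\cite{Wu} about a candidate for an
exotic $S^2\times S^2$.

\section{Compatible metrics and minimal surfaces}\label{s:metric}

Throughout, $M$ is a closed connected four-manifold with a symplectic pair
$(\omega_1,\omega_2)$. We put $\FF_1=\Ker\omega_2$ and $\FF_2=\Ker\omega_1$, so that
$\omega_i$ is an area form on the leaves of $\FF_i$. We write $e_i$ for the Euler class
of $T\FF_i$. Each $\omega_i$ is locally pulled back from the leaf space of its kernel.
Hence $M$ is covered by finitely many \emph{product charts}, with coordinates
$(x,y)\in\bR^2\times\bR^2$ in which $\omega_1=dx_1\wedge dx_2$ and
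$\omega_2=dy_1\wedge dy_2$.

Choose complex structures $J_i$ on $T\FF_i$ compatible with $\omega_i$, and set
$$
g=\omega_1(\cdot,J_1\cdot)\oplus\omega_2(\cdot,J_2\cdot),\qquad J=J_1\oplus J_2 .
$$
These are the metrics of~\cite[Section~4]{BK}. Both summands of $g$ may depend on all four
coordinates. Replacing $(\omega_i,J_i)$ by $(-\omega_i,-J_i)$ for one or both $i$ changes
neither $g$ nor the foliations. We call this a \emph{change of signs}.

A map $u\colon S\to M$ from a connected Riemann surface is called \emph{minimal} if it is
non-constant, harmonic and weakly conformal. Non-constant $J$-holomorphic maps are minimal.
Write $du=du_1+du_2$ with $du_i$ taking values in $T\FF_i$. In a holomorphic coordinate
$z=s+it$ define
\begin{gather*}
a_i=\partial_su_i-J_i\partial_tu_i,\qquad b_i=\partial_su_i+J_i\partial_tu_i,\\
\varphi_i=|\partial_su_i|^2-|\partial_tu_i|^2-2\sqrt{-1}\,g(\partial_su_i,\partial_tu_i).
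\end{gather*}
In a unitary frame for $T\FF_i$ the sections $a_i$ and $b_i$ become complex functions, and
$\varphi_i=a_i\bar b_i$. The quadratic differential $\varphi_i\,dz^2$ is globally defined,
and conformality of $u$ means that
\begin{equation}\label{e:conf}
\varphi_1+\varphi_2=0 .
\end{equation}
We fix unitary frames over our product charts. The letter $C$ denotes constants depending
only on these choices and on $g$.

\begin{proposition}\label{p:key}
If $u$ is minimal, then for $i=1,2$
$$
|\partial_{\bar z}a_i|\le C|du|\,|a_i|,\qquad
|\partial_{\bar z}\bar b_i|\le C|du|\,|b_i|,\qquad
|\partial_{\bar z}\varphi_i|\le C|du|\,|\varphi_i| .
$$
\end{proposition}

\begin{proof}
In a product chart write $u=(u_1,u_2)$ and $g=G_1\oplus G_2$. Here $G_k=\Omega J_k$, where
$\Omega$ is the constant matrix of the standard area form. In particular $\det G_k=1$.
The harmonic map equation is
\begin{equation}\label{e:EL}
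\partial_s(G_i\partial_su_i)+\partial_t(G_i\partial_tu_i)=f_i ,
\end{equation}
where the value of the covector $f_i$ on a coordinate vector $\xi$ of the $i$-th factor is
$$
\frac12\sum_{k=1}^{2}\Big((\partial_\xi G_k)(\partial_su_k,\partial_su_k)
+(\partial_\xi G_k)(\partial_tu_k,\partial_tu_k)\Big).
$$
As $\det G_k$ is constant, the quadratic form $\partial_\xi G_k$ is trace-free with respect
to $G_k$. In a unitary frame it is therefore given by
$v\mapsto\operatorname{Re}(\lambda v^2)$, with $|\lambda|\le C$. In the same frame
$(\partial_su_k)^2+(\partial_tu_k)^2=a_kb_k$. Thus $|f_i|\le C(|\varphi_1|+|\varphi_2|)$.
By~\eqref{e:conf} the two terms on the right are equal, and so
\begin{equation}\label{e:force}
|f_i|\le C|a_i|\,|b_i| .
\end{equation}

Using $\partial_s\partial_tu_i=\partial_t\partial_su_i$, we can rewrite~\eqref{e:EL} in
either of the forms
$$
\partial_s(J_ia_i)-\partial_ta_i=\Omega^{-1}f_i,\qquad
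\partial_s(J_ib_i)+\partial_tb_i=\Omega^{-1}f_i .
$$
Equivalently,
\begin{align*}
J_i(\partial_sa_i+J_i\partial_ta_i)&=\Omega^{-1}f_i-(\partial_sJ_i)a_i,\\
J_i(\partial_sb_i-J_i\partial_tb_i)&=\Omega^{-1}f_i-(\partial_sJ_i)b_i .
\end{align*}
Each of $|a_i|$, $|b_i|$ and $|\partial_sJ_i|$ is at most $C|du|$. By~\eqref{e:force}, the
right-hand sides are bounded by $C|du|\,|a_i|$ and $C|du|\,|b_i|$ respectively. Passing to
a unitary frame only adds terms of the same size. This proves the first two inequalities,
and the third follows from $\varphi_i=a_i\bar b_i$.
\end{proof}

We shall use the Carleman similarity principle, cf.~\cite[Section~2.3]{MS2}: a locally
Lipschitz function $\sigma$ on a plane domain, for which
$|\partial_{\bar z}\sigma|\le \mathrm{const}\cdot|\sigma|$ locally, either vanishes
identically or has only isolated zeros, all of positive index.

\begin{corollary}\label{c:deg}
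Let $u\colon S\to M$ be minimal with $S$ closed, and put $d_i=\langle e_i,u_*[S]\rangle$.
\begin{enumerate}
\item If $a_i\not\equiv0$, then $d_i\ge\chi(S)$. If $b_i\not\equiv0$, then $d_i\le-\chi(S)$.
\item If $du_i\equiv0$, then $|d_i|\le\max\{0,-\chi(S)/2\}$.
\item If $\varphi_1\equiv0$, then $u$ is $J$-holomorphic after a change of signs.
\end{enumerate}
\end{corollary}

\begin{proof}
The forms $a_i\,dz$ and $\bar b_i\,dz$ are sections of complex line bundles of degrees
$d_i-\chi(S)$ and $-d_i-\chi(S)$. Counting their zeros gives (1).

If $du_i\equiv0$, then $u$ maps into a leaf of the other foliation. Along this leaf
$T\FF_i$ is the normal bundle, which has a flat connection preserving $\omega_i$. So (2)
is Milnor's inequality~\cite{Mi}.

If $\varphi_1\equiv0$, then also $\varphi_2\equiv0$. By the similarity principle, for each
$i$ one of $a_i$ and $b_i$ vanishes identically. Changing the sign of $(\omega_i,J_i)$
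interchanges the two, so we can arrange $b_1=b_2=0$.
\end{proof}

\section{The structure theorem}\label{s:structure}

Here is our main result. We use the same symbols for the foliations of $M$ and for their
lifts to the universal covering $\tM$.

\begin{theorem}\label{t:main}
Let $M$ be a closed connected four-manifold with a symplectic pair.
\begin{enumerate}
\item For every leaf $L$ of $\FF_1$ or $\FF_2$ the map $\pi_1(L)\to\pi_1(M)$ is injective.
\item In $\tM$ a leaf of $\FF_1$ and a leaf of $\FF_2$ have at most one point in common.
Every leaf in $\tM$ is a sphere or a properly embedded plane.
\item Either $M$ is aspherical, or $M$ is a flat $S^2$-bundle over a closed oriented
surface, with area-preserving holonomy, and the fibers are the leaves of one of the two
foliations.
\end{enumerate}
In particular, if $\pi_1(M)$ is finite, then $M=S^2\times S^2$ with a product pair.
\end{theorem}

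\subsection{Minimal disks}

We need the solution of the Plateau problem. The manifold $(\tM,g)$ covers a closed
manifold, and is therefore homogeneously regular. Let $\Gamma\subset\tM$ be a piecewise
smooth Jordan curve. By Morrey's theorem~\cite{Mo} there is a continuous map $u$ of finite
energy from the closed disk to $\tM$ which is minimal in the interior and maps the boundary
homeomorphically onto $\Gamma$. By Heinz and Hildebrandt~\cite{HH}, $u$ is smooth up to the
boundary away from the preimages of the corners of $\Gamma$.

\begin{lemma}\label{l:disk}
Suppose that $\Gamma$ is either a smooth curve in a leaf of $\FF_1$, or the union of a
smooth arc in a leaf of $\FF_1$ and a smooth arc in a leaf of $\FF_2$. Then $du_2\equiv0$.
\end{lemma}

\begin{proof}
Identify the disk with the upper half of the Riemann sphere $\hat\bC$. Let $P$ be the
preimage of the set of corners. In the first case $P$ is empty, and in the second we may
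assume $P=\{0,\infty\}$. On a boundary arc mapped to a leaf of $\FF_1$ we have
$\partial_su_2=0$, and so
\begin{equation}\label{e:plus}
\varphi_1=-\varphi_2=|\partial_tu_2|^2\ge0 .
\end{equation}
On a boundary arc mapped to a leaf of $\FF_2$ we have $\partial_su_1=0$, and so
\begin{equation}\label{e:minus}
\varphi_1=-|\partial_tu_1|^2\le0 .
\end{equation}
Thus $\varphi_1$ is real on the boundary. Extend it to a function $\varphi$ satisfying
$\varphi(\bar z)=\overline{\varphi(z)}$. The quadratic differential $\varphi\,dz^2$ is
locally Lipschitz on $\hat\bC\setminus P$. It is integrable, since $|\varphi_1|\le|du|^2$.

Let $A=\partial_{\bar z}\varphi/\varphi$ where $\varphi\ne0$, and $A=0$ elsewhere. By
Proposition~\ref{p:key} we have $\partial_{\bar z}\varphi=A\varphi$ almost everywhere, and
the form $A\,d\bar z$ is square-integrable on $\hat\bC$ and locally bounded off $P$. As
$H^{0,1}(\hat\bC)=0$, there is an $h\in W^{1,2}(\hat\bC)$ with $\bar\partial h=A\,d\bar z$.
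Averaging $h(z)$ with $\overline{h(\bar z)}$, we may assume that these two functions agree.
Off $P$ the function $h$ is locally in $W^{1,p}$ for all finite $p$. So it is continuous
there, and real on the real axis. Put $\psi=e^{-h}\varphi$. Then $\psi\,dz^2$ is
holomorphic on $\hat\bC\setminus P$.

If $P$ is empty, it follows that $\psi=0$. Otherwise, work in a coordinate centered at a
point of $P$. By Trudinger's inequality $e^{|h|}$ lies in $L^p$ for all finite $p$, and
H\"older's inequality gives
$$
\int|\psi|^{3/4}\le\Big(\int|\varphi|\Big)^{3/4}\Big(\int e^{3|h|}\Big)^{1/4}<\infty .
$$
The mean value inequality for the subharmonic function $|\psi|^{3/4}$ now shows that
$\psi=O(|z|^{-8/3})$. Hence the poles at $0$ and $\infty$ have order at most two, and
$\psi\,dz^2=c\,dz^2/z^2$ for a constant $c$. On the real axis $\psi$ has the same sign as
$\varphi$. So~\eqref{e:plus} gives $c\ge0$, and~\eqref{e:minus} gives $c\le0$.

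Thus $\varphi_1\equiv0$ in both cases. By~\eqref{e:plus}, $du_2$ vanishes along a boundary
arc, and therefore so do $a_2$ and $b_2$. Extend them by zero across this arc. The
extensions are locally Lipschitz and still satisfy the inequalities of
Proposition~\ref{p:key}. By the similarity principle they vanish identically.
\end{proof}

\begin{proof}[Proof of parts (1) and (2) of Theorem~\ref{t:main}]
Suppose that a leaf $\ell$ of $\FF_1$ in $\tM$ is not simply connected. Then it contains a
smoothly embedded circle $\Gamma$ which is essential in $\ell$. By Lemma~\ref{l:disk} the
minimal disk spanning $\Gamma$ is everywhere tangent to $\FF_1$. It is smooth up to the
boundary, so it contracts $\Gamma$ in $\ell$, a contradiction. The same argument applies
to $\FF_2$. Hence all leaves in $\tM$ are simply connected, which is equivalent to (1).

Now suppose that leaves $\ell$ of $\FF_1$ and $m$ of $\FF_2$ meet in two points. Join these
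points by smoothly embedded arcs in $\ell$ and in $m$. The arcs have only finitely many
common points, because the foliations are transverse. After passing to subarcs they form a
Jordan curve $\Gamma$. For the disk spanning it, Lemma~\ref{l:disk} gives $du_2\equiv0$.
On the boundary arc mapped into $m$ we also have $\partial_su_1=0$. Thus $u$ is constant on
that arc, which is again a contradiction.

It follows that a leaf in $\tM$ meets each product chart in at most one plaque. So it is
properly embedded. Being simply connected, it is a sphere or a plane.
\end{proof}

\subsection{Minimal spheres}

We recall three results. First, a simple closed $J$-holomorphic curve in a symplectic
four-manifold can be perturbed to a symplectic immersion whose only multiple points are
positive transverse double points~\cite{Mc1}. Second, a closed symplectic four-manifold
containing a sphere immersed in this way, with $c_1\ge2$, is rational or ruled. In
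particular it contains an embedded symplectic sphere of non-negative
self-intersection~\cite{Mc2}. Third, if $(M,\omega_1+\omega_2)$ contains such an embedded
sphere, then the second alternative in Theorem~\ref{t:main}(3) holds. This is the theorem
of Bande and Ghiggini~\cite[Theorem~1.3]{BG}.

\begin{proof}[Proof of part (3) of Theorem~\ref{t:main}]
Assume that $\tM$ is not contractible. By Sacks and Uhlenbeck~\cite[Theorem~5.7]{SU1} there
is a non-constant harmonic map $u\colon S^2\to M$, and such a map is automatically
conformal. If neither $a_1$ nor $b_1$ vanished identically, Corollary~\ref{c:deg}(1) would
give $2\le d_1\le-2$. Hence $\varphi_1\equiv0$, and after a change of signs $u$ is
$J$-holomorphic.

Replace $u$ by the underlying simple curve. By Corollary~\ref{c:deg} we have $d_i\ge2$ if
$du_i\not\equiv0$, and $d_i=0$ otherwise. Therefore
$\langle c_1(M,J),u_*[S^2]\rangle=d_1+d_2\ge2$. The three results just recalled complete
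the proof of (3).

If $\pi_1(M)$ is finite, then $M$ is not aspherical, and the base of the flat bundle is
$S^2$. So the holonomy is trivial.
\end{proof}

\subsection{A pair which does not split}

If all leaves of $\FF_1$ in $\tM$ meet all leaves of $\FF_2$, then by Theorem~\ref{t:main}
the universal covering is a product of two leaves. This happens for flat bundles, and for
local Riemannian products by de Rham's theorem. For holomorphic splittings of the tangent
bundle of a compact K\"ahler manifold into integrable summands the corresponding statement
is Beauville's conjecture~\cite{Be}, a proof of which is given in the recent
preprint~\cite{OAI}. For symplectic pairs it fails, so that part (2) of
Theorem~\ref{t:main} is optimal.

\begin{theorem}\label{t:nosplit}
There is a real-analytic symplectic pair on $T^4$, connected to a product pair through
cohomologous symplectic pairs, for which some leaf of $\FF_1$ in $\bR^4$ is disjoint from
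some leaf of $\FF_2$.
\end{theorem}

\begin{proof}
On $(\bR/2\pi\bZ)^4$ put $\theta=x_1-y_1$ and
$$
H=\tfrac12(1+\cos\theta)\sin x_2,\qquad K=\tfrac12(1-\cos\theta)\sin y_2 .
$$
Consider the closed forms
$$
\omega_1=dx_1\wedge dx_2+dH\wedge dy_1,\qquad \omega_2=dy_1\wedge dy_2+dK\wedge dx_1 .
$$
Each involves only three of the coordinates, so $\omega_i^2=0$. Further,
$$
\omega_1\wedge\omega_2=\big(1-\tfrac14\sin^2\theta\cos x_2\cos y_2\big)\,
dx_1\wedge dx_2\wedge dy_1\wedge dy_2
$$
is a volume form. This remains true when $H$ and $K$ are multiplied by $\tau\in[0,1]$,
which gives the path to the product pair.

At points of the plane $\{\theta=0,\ x_2=0\}\subset\bR^4$ we have
$\omega_1=d\theta\wedge dx_2$, so this plane is a leaf of $\FF_2$. At points of the plane
$\{\theta=\pi,\ y_2=0\}$ we have $\omega_2=-d\theta\wedge dy_2$, so it is a leaf of
$\FF_1$. The two planes are disjoint.
\end{proof}

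\begin{remark}
The example thickens a familiar one. On the torus $x_2=y_2=0$ the foliations cut out two
transverse line fields which have freely homotopic closed orbits. We have not been able to
decide whether, in the aspherical case of Theorem~\ref{t:main}, $\tM$ is always
diffeomorphic to $\bR^4$.
\end{remark}

\section{Milnor--Wood inequalities}\label{s:MW}

Let $\|M\|$ be the simplicial volume of $M$, that is, the infimum of the $\ell^1$-norms of
its real fundamental cycles. Bucher proved that $\|M\|=6\chi(M)$ for manifolds covered by
$\bH^2\times\bH^2$, and that $\|M\|\ge6\chi(M)$ for aspherical surface bundles over
surfaces~\cite{Bu1,Bu2}. The same inequality holds for all aspherical symplectic pairs.

\begin{theorem}\label{t:MW}
Let $M$ be a closed aspherical four-manifold with a symplectic pair. For every continuous
map $f\colon S\to M$ of a closed connected oriented surface of positive genus,
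\begin{equation}\label{e:MW}
|\langle e_i,f_*[S]\rangle|\le-\chi(S),\qquad i=1,2 .
\end{equation}
Moreover, $6|\chi(M)|\le\|M\|$.
\end{theorem}

Products of surfaces of genus at least two show that both inequalities are sharp. For the
second one we need a combinatorial lemma. It is due to Bucher~\cite{Bu1} for two orientation
cocycles, and was extended by Heuer and L\"oh~\cite{HeL} to the case where one of the two
cocycles is arbitrary. We reduce the general case to these.

\begin{lemma}\label{l:cup}
Let $c$ and $c'$ be alternating real $2$-cocycles on the simplex with vertices
$0,\dots,4$, with values in $[-1,1]$. Then the alternation of $c\cup c'$ has absolute
value at most $2/3$.
\end{lemma}

\begin{proof}
By linearity we may assume that $c$ is an extreme point of the polytope of such cocycles.
Consider the complete graph whose five vertices are the $3$-faces and whose ten edges are
the $2$-faces. Cocycles are the same as circulations on this graph. The edges with $|c|<1$
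contain no cycle, since $c$ is extreme. If there were any such edges, some vertex would
meet exactly one of them. The value on that edge would be a sum of three terms $\pm1$,
which is impossible. Thus all values of $c$ are $\pm1$.

Collecting terms according to the vertex shared by the two triangles, we obtain
$\Alt(c\cup c')=\frac1{30}\sum_{k=0}^4Q_k$, where
$$
Q_0=c_{012}c'_{034}-c_{013}c'_{024}+c_{014}c'_{023}
+c_{023}c'_{014}-c_{024}c'_{013}+c_{034}c'_{012},
$$
and the other $Q_k$ are obtained by permuting the vertices. It suffices to show that
$|Q_0|\le4$. Since $|c_{0ij}+c_{0jk}+c_{0ki}|=|c_{ijk}|\le1$, the relation $c_{0ij}=1$ is a
total order on $\{1,2,3,4\}$. After renumbering, which changes at most the sign of $Q_0$,
we have $c_{0ij}=1$ for $i<j$. Then $Q_0=c'_{123}+c'_{014}-c'_{024}+c'_{034}$, and the
claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:MW}]
We prove~\eqref{e:MW} by induction on the genus. Suppose first that $f$ maps an essential
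simple closed curve to a null-homotopic loop. Compressing along this curve, we represent
$f_*[S]$ by one or two surfaces of smaller genus, without increasing $-\chi$. A sphere
arises only if $S$ is a torus, and then $f_*[S]=0$ because $\pi_2(M)=0$. So in this case
the inequality follows from the induction hypothesis.

If there is no such curve, then $f$ is homotopic to a map $u$ which is minimal for some
conformal structure on $S$, by Schoen--Yau~\cite{SY} and Sacks--Uhlenbeck~\cite{SU2}.
(This theorem is usually stated for $\pi_1$-injective maps. Injectivity is only used to
keep the conformal structures in an energy-minimizing sequence from degenerating, and for
this it is applied to the core curves of long collars, which are simple.)

If $\varphi_1\not\equiv0$, then none of the $a_i$, $b_i$ vanishes identically,
and~\eqref{e:MW} is Corollary~\ref{c:deg}(1). If $\varphi_1\equiv0$, we may assume that $u$
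is $J$-holomorphic. Parts (1) and (2) of Corollary~\ref{c:deg} then give $d_i\ge\chi(S)$
for both $i$. It therefore suffices to prove $d_1+d_2\le0$.

Perturb the simple curve underlying $u$ as in Section~\ref{s:structure}, and resolve its
double points. This gives a connected embedded symplectic surface $\Sigma$, and $u_*[S]$ is
a positive multiple of $[\Sigma]$. The genus of $\Sigma$ is positive since $M$ is
aspherical. If $d_1+d_2>0$, then $c_1(\Sigma)>0$, and $\Sigma\cdot\Sigma>0$ by adjunction.
But a minimal symplectic four-manifold containing such a surface is rational or ruled, by
the work of Taubes and Liu, see~\cite{Liu,MS1}. This contradicts asphericity, and
so~\eqref{e:MW} is proved.

Now let $z$ be an integral singular $2$-cycle of $\ell^1$-norm $N$. Gluing its simplices
along their edges, we represent it by a closed oriented surface made of $N$ triangles. A
component made of $n$ triangles has $-\chi\le n/2$, and spherical components are
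null-homologous. Hence $|\langle e_i,z\rangle|\le\frac12|z|_1$. By scaling and approximation
this holds for all real cycles. By the Hahn--Banach theorem, $e_i$ is represented by a
singular cocycle $c_i$ of supremum norm at most $1/2$.

Alternation of singular cochains induces the identity on cohomology and does not increase
norms, so we may take $c_i$ to be alternating. The Euler class $e_1\cup e_2$ of $TM$ is
represented by $\Alt(c_1\cup c_2)$. By Lemma~\ref{l:cup} this cocycle has norm at most
$\frac23\cdot\frac14=\frac16$. Evaluating it on fundamental cycles gives
$|\chi(M)|\le\frac16\|M\|$.
\end{proof}

\section{Some applications}\label{s:applic}

\subsection{Torus bundles}

Theorem~\ref{t:main} yields a converse to the existence theorem of Bande and Kotschick for
$T^2$-bundles over $T^2$.

\begin{theorem}\label{t:solv}
Let $M$ be a closed connected four-manifold with a symplectic pair and with virtually
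solvable fundamental group. Then $M$ is $S^2\times S^2$, or an oriented $S^2$-bundle over
$T^2$, or homeomorphic to an oriented $T^2$-bundle over $T^2$.
\end{theorem}

All the model manifolds in this list do carry symplectic pairs, by~\cite{BK,BG}.

\begin{proof}
If $M$ is not aspherical, Theorem~\ref{t:main} gives one of the first two cases. Otherwise
$\pi=\pi_1(M)$ is an orientable Poincar\'e duality group of dimension four. Solvable
Poincar\'e duality groups are polycyclic~\cite{Bi}. So $\pi$ is torsion-free and virtually
polycyclic of Hirsch length four, and $\chi(M)=0$. The classes $[\omega_i]$ are linearly
independent, whence $b_2(M)\ge2$ and therefore $b_1(M)\ge2$.

The kernel of a surjection $\pi\to\bZ^2$ is torsion-free and virtually polycyclic of Hirsch
length two. It is an orientable Poincar\'e duality group because $\pi$ is, and so it is
$\bZ^2$. Extensions of $\bZ^2$ by $\bZ^2$ and $T^2$-bundles over $T^2$ are classified by the
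same data. Thus $M$ is homotopy equivalent to an orientable such bundle. Finally, homotopy
equivalent closed aspherical four-manifolds with virtually polycyclic fundamental group are
homeomorphic~\cite[Section~11.5]{FQ}.
\end{proof}

The existence theorem itself extends to arbitrary bases. This does not use
Theorem~\ref{t:main}, and is an elementary addition to the work of Kahn~\cite{Ka} and
Walczak~\cite{Wa} on symplectic forms.

\begin{proposition}
For the total space $M$ of an oriented $T^2$-bundle over a closed oriented surface $B$,
the following are equivalent: $M$ is symplectic; $M$ has a symplectic pair; $M$ has a
symplectic pair with integral cohomology classes.
\end{proposition}

\begin{proof}
Assume that $M$ is symplectic. If $B=S^2$, the bundle is trivial, since otherwise
$b_2(M)=0$. The case $B=T^2$ is in~\cite{BK}. For higher genus, Walczak~\cite{Wa} proved
that the fiber is non-zero in $H_2(M;\bR)$. This means that the obstruction
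$c\in H^2(B;\Lambda)$ to a section is a torsion class, where $\Lambda$ is the local system
of first homology groups of the fibers~\cite{Ka}. If $Nc=0$ with $N\ge1$, then $c$ is the
Bockstein of a class in $H^1(B;N^{-1}\Lambda/\Lambda)$. Hence the transition maps can be
chosen locally constant, with values in $(N^{-1}\bZ^2/\bZ^2)\rtimes SL_2(\bZ)$. The standard
area form of the fiber then defines a closed form $\omega_1$ of rank two. Together with the
pullback $\omega_2$ of an integral area form on $B$ it gives a symplectic pair.

Fiberwise multiplication by $N+1$ commutes with the transition maps, and so defines a
self-map of $M$. This acts on the graded pieces of the Leray filtration of $H^2(M;\bQ)$ by
$1$, $N+1$ and $(N+1)^2$, and the last piece is one-dimensional. The class $[\omega_1]$ is
an eigenvector for $(N+1)^2$ and has integral $1$ over the fiber. So it is rational, and a
multiple of it is integral.
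\end{proof}

\subsection{Luttinger surgery}

Our last application concerns surgery along tori which are Lagrangian for both
$\omega_1+\omega_2$ and $\omega_1-\omega_2$.

\begin{definition}
A torus $T\subset M$ is \emph{adapted} to the pair if it is the central fiber of a
neighborhood $(\bR^2/\Lambda)\times D^2$, with $\Lambda\subset\bR^2$ a lattice and with
coordinates $(\theta_1,\theta_2,r_1,r_2)$, in which $\omega_i=dr_i\wedge d\theta_i$.
\end{definition}

In a product of surfaces every product of two embedded circles is adapted. More generally,
consider a flat surface bundle with area-preserving holonomy, and a simple closed curve in
the base whose holonomy acts as a rotation on an annulus in the fiber. The suspension of
the core of this annulus is an adapted torus.

\begin{theorem}\label{t:Lut}
Let $M'$ be obtained from $M$ by Luttinger surgeries, with arbitrary directions and
coefficients, along disjoint adapted tori. Then $M'$ has a symplectic pair which agrees
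with that of $M$ outside small neighborhoods of the tori. If $M$ is aspherical, then so
is $M'$.
\end{theorem}

\begin{proof}
The tori $r=\mathrm{const}$ define the Lagrangian framing. A Luttinger surgery~\cite{ADK}
removes $(\bR^2/\Lambda)\times D^2$ and glues it back by the map
$$
(\theta,r)\longmapsto\Big(\theta+\frac{\arg r}{2\pi}\,\lambda,\ r\Big)
$$
near the boundary, for some $\lambda\in\Lambda$. The new piece is a principal
$\bR^2/\Lambda$-bundle over $D^2$. The old connection form $(d\theta_1,d\theta_2)$ is defined
near its boundary, and extends to a connection form $(A_1,A_2)$ on the whole piece. Put
$\omega_i'=dr_i\wedge A_i$. These forms are closed, because $dA_i$ is pulled back from
$D^2$. They are decomposable and their product is a volume form. So they extend the given
pair.

If $M$ is aspherical, it is not rational or ruled. Ho and Li~\cite{HoL} proved that
Luttinger surgery preserves the symplectic Kodaira dimension, so $M'$ is not an
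$S^2$-bundle. By Theorem~\ref{t:main} it is aspherical.
\end{proof}

\begin{example}
Start from a product of two surfaces of positive genus. By Theorem~\ref{t:Lut}, Luttinger
surgeries along any collection of disjoint product tori produce an aspherical manifold.
This includes the symplectic homology $S^2\times S^2$ of Fintushel, Park and
Stern~\cite{FPS}, whose asphericity was proved by Baykur~\cite{Bay} using a decomposition
into surface bundles. Baykur also treats further examples, as well as non-symplectic torus
surgeries, about which our theorem says nothing. He shows that Luttinger surgery along
general tori can destroy asphericity.
\end{example}

\begin{example}
Lidman and Piccirillo~\cite{LP} constructed a compact four-manifold $V$ by two Luttinger
surgeries on a bundle $R$ with fiber $F$ of genus two over a once-punctured torus.
Wuebben~\cite{Wu} fixed a choice of the surgery slopes, and showed that simple connectivity
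of $V$ would yield an exotic $S^2\times S^2$. He left open whether $\pi_1(V)$ is trivial.

We claim that $\pi_1(F)$ injects into $\pi_1(V)$, for any choice of Luttinger slopes.
In the description of~\cite[Sections~2 and~3]{Wu}, the bundle $R$ is flat with
area-preserving holonomies $\phi$ and $\psi$. One surgery torus is the suspension of a
curve near which $\phi$ is a half-turn of an annulus. The other is the suspension of a
curve near which $\psi$ is the identity. Hence both tori are adapted.

Using the retraction of the double of the base onto the base, extend $R$ to a flat bundle
over a closed surface. Performing the two surgeries there gives a closed manifold
$M'\supset V$ with a symplectic pair. A fiber away from the tori is still a leaf. By
Theorem~\ref{t:main}(1) its fundamental group injects into $\pi_1(M')$, and therefore into
$\pi_1(V)$. In particular, $V$ is not simply connected.
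\end{example}

\end{document}
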